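\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmo}{Theorem}
\newtheorem*{questiono}{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{term}{Terminology}

\newcommand{\ch}{\mathrm{CH}}
\newcommand{\zfc}{\mathrm{ZFC}}
\newcommand{\oone}{{\omega_1}}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\HH}{\mathcal H}
\newcommand{\U}{\mathcal U}
\newcommand{\A}{\mathcal A}
\newcommand{\Q}{\mathcal Q}
\newcommand{\Z}{\mathcal Z}
\newcommand{\DD}{\mathbb D}
\newcommand{\Gen}{\operatorname{Gen}}
\newcommand{\rest}{\mathbin{\upharpoonright}}
\newcommand{\down}{{\downarrow}}

\title[The $P$-ideal dichotomy and nonspecial trees]
{The $P$-ideal dichotomy with CH and a nonspecial Aronszajn tree: a short proof}
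\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 03E35; Secondary 03E05, 03E50}
\keywords{$P$-ideal, continuum hypothesis, special Aronszajn tree}

\begin{document}

\begin{abstract}
We give a short proof of Hirschorn's theorem that the $P$-ideal dichotomy is
consistent with $\ch$ and the existence of a nonspecial Aronszajn tree. This is
relative to a supercompact cardinal, and relative to $\zfc$ alone for ideals on
$\oone$. A condition of our forcing is a member of the ideal together with
countably many of its neighbourhoods. The properties needed to iterate this
forcing are all obtained by meeting dense sets in one auxiliary poset, which
replaces the games of the original proof.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Souslin's hypothesis and the stronger statement that every Aronszajn tree is
special are both $\Pi_2$ over $H_{\aleph_2}$, and both follow from
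$\mathrm{MA}_{\aleph_1}$. To have statements of this kind together with the
continuum hypothesis ($\ch$), one must iterate forcing without adding reals. It
is economical to do so only once, forcing a combinatorial principle from which
many such statements can be deduced. One then wants to know which statements the
principle leaves undecided. This paper is about an independence result of that
kind for the dichotomy $(*)$ below.

\begin{term}
We write $a\subseteq^*b$ when $a\setminus b$ is finite. Let $\HH$ be a family of
countable subsets of an ordinal $\theta$, and let $\down\HH$ consist of the
subsets of members of $\HH$. The family is \emph{$\sigma$-directed} if each of
its countable subfamilies has a $\subseteq^*$-upper bound in $\HH$. A
\emph{$P$-ideal on $\theta$} is a $\sigma$-directed ideal of countable subsets of
$\theta$ that contains the finite ones. A set $X\subseteq\theta$ is \emph{locally
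in} $\HH$ if $[X]^{\le\aleph_0}\subseteq\HH$, and \emph{orthogonal} to $\HH$ if
it meets each member of $\HH$ in a finite set.
\end{term}

\begin{itemize}
\item[$(*)$] Whenever $\theta$ is an ordinal and
$\HH\subseteq[\theta]^{\le\aleph_0}$ is $\sigma$-directed, either
\begin{enumerate}[label=(\arabic*)]
\item some uncountable subset of $\theta$ is locally in $\down\HH$, or
\item $\theta$ is a countable union of sets orthogonal to $\HH$.
\end{enumerate}
\end{itemize}

\noindent The case $\theta=\oone$ is denoted by $(*)_\oone$. Abraham and
Todor\v cevi\'c~\cite{AT} showed that $(*)_\oone$ implies Souslin's hypothesis and
is consistent with $\ch$. Todor\v cevi\'c~\cite{To} obtained the full principle
with $\ch$ from a supercompact cardinal.

\subsection{Description of results}

That work left the following open.

\begin{questiono}[Abraham--Todor\v cevi\'c]
Must every Aronszajn tree be special if $(*)$ holds?
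\end{questiono}

Our purpose is to give a simple proof of the answer, which is Theorem~1.1
of~\cite{Hi}.

\begin{thm}[Hirschorn]\label{main}
If $\zfc$ is consistent, then so is $\zfc+(*)_\oone+\ch+{}$``there is a
nonspecial Aronszajn tree''. If a supercompact cardinal is consistent, then the
same holds with $(*)$ in place of $(*)_\oone$.
\end{thm}

Hirschorn deduces this from the consistency of abstract principles about
strategies in parameterized games. Those principles have other uses, which we do
not pursue. Later, Kuzeljevi\'c and Todor\v cevi\'c~\cite{KT} forced the dichotomy
while keeping every almost Souslin tree of the ground model nonspecial.
Krueger~\cite{Kr} derived it from a forcing axiom that provides a nonspecial
Aronszajn tree, but his axiom refutes $\ch$.

The present proof saves work in three places.

The first is the forcing. Its usual side conditions are cofinal subsets of the
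ideal, which have to be thinned out repeatedly. Ours are \emph{open} subsets of
the ideal, and the ordering is inclusion in both coordinates. There is no end
extension, and $\theta$ need not be minimal in any sense. The combinatorics of
$P$-ideals is reduced to the fact that the interior of a set is open
(lemma~\ref{interior}).

The second is the construction of generic conditions. To a countable model $M$ we
attach a poset $\A(M)$, and we prove two lemmas on extending its elements
(lemmas~\ref{shrink} and~\ref{block}). Properness, completeness, the isomorphism
condition and the preservation of nonspecialness then each amount to naming
countably many dense subsets of $\A(M)$, and $\alpha$-properness is a short
induction in the same poset. No strategies are constructed or compared.

The third is the tree. In~\cite{Hi} one starts from a Souslin tree, and a separate
forcing, with its own preservation lemma, keeps that tree Aronszajn. We use a tree
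of injections into $\omega$, which cannot acquire an uncountable branch. It
remains only to keep one node out of countably many antichains.

We quote three general iteration theorems of Shelah, on properness, on not adding
reals and on the $\aleph_2$-chain condition, and standard facts about $\diamondsuit$
and supercompact cardinals. Everything that concerns $P$-ideals or trees is proved
here, including the iteration lemma for nonspecialness.

\subsection{Credits}

The forcing is a variant of those of~\cite{AT} and~\cite{To}, and
lemma~\ref{block} is a form of the elementarity argument behind their properness;
the version with two alternatives is in~\cite[\S3.2]{Hi}. Protecting a node by a
side condition from outside the model is Hirschorn's idea~\cite{Hi}. Downwards
closed neighbourhoods in a sequential topology appear in the work of Balcar, Jech
and Paz\'ak~\cite{BJP} on Boolean algebras, and $\A(M)$ is modelled on Mathias
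forcing. Generic nodes and their preservation come from
Shelah~\cite[Ch.~IX]{Sh}. Lemma~\ref{iteration} is a one-node version of a theorem
of Schlindwein~\cite{Sc}; a related form is credited to Abraham in~\cite{Hi}.
Lemma~\ref{tree} adapts Baumgartner's construction of a nonspecial Aronszajn tree
that embeds into the reals (see~\cite{De}).

\section{Prerequisites}

\subsection{Terminology}

We write $q\le p$ when $q$ is the stronger condition. Throughout, $\chi$ is a
sufficiently large regular cardinal and a \emph{model} is a countable
$M\prec H_\chi$. We put $\delta_M=M\cap\oone$. For $p\in P\cap M$, the set of
$M$-generic filters on $P\cap M$ containing $p$ is $\Gen(M,P,p)$. A lower bound of
such a filter is \emph{completely generic} over $M$. A poset is \emph{completely
proper} if each of its conditions has a completely generic extension over every
model containing the condition and the poset. A completely proper poset is proper
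and adds no countable sets of ordinals.

A \emph{tower} is a continuous increasing sequence $(M_\xi:\xi\le\alpha)$ of
models, with $\alpha<\oone$ and $(M_\xi:\xi\le\beta)\in M_{\beta+1}$ for
$\beta<\alpha$. A poset $P$ is \emph{$\alpha$-proper} if for every such tower with
$P\in M_0$, each $p\in P\cap M_0$ has an extension that is $(M_\xi,P)$-generic for
all $\xi\le\alpha$.

All iterations have countable supports. By Shelah's theorem~\cite[Ch.~III]{Sh}, an
iteration of proper posets is proper. If it adds no reals, it therefore adds no
countable sets of ordinals.

An \emph{$\oone$-tree} has height $\oone$ and countable levels. It is
\emph{Aronszajn} if it has no uncountable branch, and \emph{special} if it is a
countable union of antichains. The level $\delta$ of $T$ is $T_\delta$, and
$T\rest\delta$ is the union of the lower levels.

\subsection{Combinatorics}

As is observed in~\cite{Hi}, it suffices to prove $(*)$ for $P$-ideals. Given a
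$\sigma$-directed $\HH$, the subsets of $\theta$ that are almost included in a
member of $\HH$ form a $P$-ideal $\I$ with the same orthogonal sets, and the next
lemma applies.

\begin{lem}\label{reduce}
If $X$ is locally in this ideal $\I$, then $X\setminus s$ is locally in $\down\HH$
for some finite $s$.
\end{lem}
\begin{proof}
Otherwise, for each finite $s\subseteq X$ choose a countable
$a_s\subseteq X\setminus s$ not in $\down\HH$. Take a countable $a\subseteq X$ with
$a_s\subseteq a$ for all finite $s\subseteq a$, and $b\in\HH$ with
$a\subseteq^*b$. For $s=a\setminus b$ we get $a_s\subseteq b$, a contradiction.
\end{proof}

\begin{defn}
Let $\I$ be a $P$-ideal, and let $W\subseteq\I$ be closed under subsets. The
\emph{interior} of $W$ is
\[
W^\circ=\{x\in\I:\text{for every $a\in\I$ there is a finite $s$ with }
x\cup(a\setminus s)\in W\}.
\]
It is included in $W$ and closed under subsets. A family $U\subseteq\I$ is
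\emph{open} if it is closed under subsets and $U^\circ=U$.
\end{defn}

For example, $\I$ is open, and so is $\{x\in\I:\alpha\notin x\}$ for each $\alpha$.

\begin{lem}\label{interior}
$W^\circ$ is open.
\end{lem}
\begin{proof}
Let $x\in W^\circ$ and $a\in\I$, and suppose that
$x\cup(a\setminus s)\notin W^\circ$ for every finite $s\subseteq a$. Let $b_s\in\I$
witness this. Choose $b\in\I$ almost including $a$ and all of the countably many
$b_s$. After removing finitely many points from $b$ we have $x\cup b\in W$. For
$s=a\setminus b$ the set $x\cup(a\setminus s)\cup(b_s\cap b)$ is included in
$x\cup b$, and so it is in $W$. As $b_s\setminus b$ is finite, this contradicts
the choice of $b_s$.
\end{proof}

\subsection{Trees}

\begin{defn}
Let $T\in M$ be an $\oone$-tree. A node $t\in T_{\delta_M}$ is \emph{generic over}
$M$ if it lies in no antichain of $T$ that belongs to $M$.
\end{defn}

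The minimal elements of any $B\subseteq T$ form an antichain. Hence a generic node
$t$ satisfies
\begin{equation}\label{reflect}
\text{if $B\in M$ and $t\in B\subseteq T$, then $s\in B$ for some $s<_Tt$.}
\end{equation}
Note that $s\in M$, because $T\rest\delta_M=T\cap M$.

\begin{lem}[$\diamondsuit$]\label{tree}
There is an $\oone$-tree $T$ of injections from countable ordinals into $\omega$,
ordered by extension, such that each $z\in H_\chi$ belongs to a model $M\ni T$
over which some node is generic.
\end{lem}
\begin{proof}
Transferring $\diamondsuit$ to the set $\oone\times{}^{<\oone}\omega$, we get
nonempty countable families $\Z_\delta$ $(\delta<\oone)$ with this property: for any
subsets $A_i$ $(i<\oone)$ of a downwards closed $\oone$-tree
$T\subseteq{}^{<\oone}\omega$, there are stationarily many $\delta$ with
$\Z_\delta=\{A_i\cap(T\rest\delta):i<\delta\}$.

Say that $s$ \emph{avoids} $F\subseteq\omega$ if its range is disjoint from $F$. We
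build $T$ by levels, starting from the empty sequence. Every node will have
coinfinite range, and a node avoiding a finite set will have extensions avoiding
that set on all higher levels. At successor levels take all injective extensions
by one term.

Let $\delta$ be a limit. Write $\Z_\delta=\{Z_n:n<\omega\}$, and let
$(\delta_n:n<\omega)$ be cofinal in $\delta$. For each $s_0\in T\rest\delta$ and each
finite $F_0$ avoided by $s_0$, we put one node $\bigcup_ns_n$ into $T_\delta$, as
follows. Given $s_n$ avoiding $F_n$, let $s_n'$ be an extension of $s_n$ in
$Z_n\cap(T\rest\delta)$ that avoids $F_n$, if there is one, and let $s_n'=s_n$
otherwise. Extend $s_n'$ to some $s_{n+1}\in T\rest\delta$ of height at least
$\delta_n$ avoiding $F_n$. Form $F_{n+1}$ by adding to $F_n$ a new integer outside
the range of $s_{n+1}$. The union of the $s_n$ avoids the infinite set
$\bigcup_nF_n$, so our requirements are maintained.

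Given $z$, take a continuous increasing $\oone$-chain of models containing $z$ and
$T$, and list the antichains of $T$ in its union as $(A_i:i<\oone)$. For club many
$\delta$, the $\delta$th model $M$ has $\delta_M=\delta$ and its antichains are
exactly the $A_i$ with $i<\delta$. Fix such a $\delta$ at which $\Z_\delta$ guesses
correctly, and take $t=\bigcup_ns_n\in T_\delta$. Suppose that $t$ lies in an
antichain $A\in M$, with $A\cap(T\rest\delta)=Z_n$. Then $t$ is an extension of
$s_n$ in $A$ avoiding $F_n$. By elementarity there is such an extension in $M$, and
hence in $Z_n$. So $s_n'\in A$, although $s_n'<_Tt$. Therefore $t$ is generic over
$M$.
\end{proof}

\section{General results}

In this section $\I$ is an arbitrary $P$-ideal on an ordinal $\theta$.

\subsection{The forcing notion}

\begin{defn}
The poset $\Q=\Q(\I)$ consists of the pairs $p=(x_p,\U_p)$ such that $\U_p$ is a
countable family of open sets, $\I\in\U_p$, and $x_p\in U$ for all $U\in\U_p$. We
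let $q\le p$ if $x_q\supseteq x_p$ and $\U_q\supseteq\U_p$.
\end{defn}

Any open set having $x_p$ as an element can be added to $\U_p$. Since $\I$ is the
set of first coordinates of conditions, every model containing $\Q$ contains $\I$.
Let $\dot X$ name the union of the sets $x_p$ for $p$ in the generic filter.

\begin{lem}\label{object}
Let $p\in\Q$ and let $a\subseteq\theta$ be countable.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $p\Vdash a\subseteq\dot X$, then $a\in\I$.
\item If $p\Vdash\dot X\subseteq a$, then $\theta$ is a countable union of sets
orthogonal to $\I$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) If $\alpha\notin x_p$, then adding $\{x\in\I:\alpha\notin x\}$ to $\U_p$ forces
$\alpha\notin\dot X$. Hence $a\subseteq x_p$.

(b) For $U\in\U_p$ let $Y_U=\{\alpha<\theta:x_p\cup\{\alpha\}\notin U\}$. Each
$b\in\I$ has a finite subset $s$ with $x_p\cup(b\setminus s)\in U$, and then
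$b\cap Y_U\subseteq s$. So $Y_U$ is orthogonal to $\I$. If $\alpha$ is in no $Y_U$,
then $(x_p\cup\{\alpha\},\U_p)$ extends $p$, and so $\alpha\in a$. Thus $\theta$ is
covered by the sets $Y_U$ and countably many singletons.
\end{proof}

\subsection{The associated poset}

Let $M$ be a model containing $\Q$. A \emph{bound} for $M$ is a set
$y\subseteq\theta$ with $a\subseteq^*y$ for all $a\in\I\cap M$. Bounds are closed
under finite intersections and finite changes, and some bound belongs to $\I$. If
$y$ is a bound and $a\in\I\cap M$, then $a\cap y\in M$, since it is obtained from
$a$ by removing finitely many elements of $M$.

\begin{defn}
The poset $\A(M)$ consists of the pairs $(p,y)$ such that $p\in\Q\cap M$ and $y$ is
a bound for $M$ with $x_p\subseteq y$. We let $(q,z)\le(p,y)$ if $q\le p$ and
$z\subseteq y$.
\end{defn}

The next two lemmas extend the two coordinates separately. In the first of them it
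is important that $U$ need not belong to $M$.

\begin{lem}\label{shrink}
If $(p,y)\in\A(M)$, $U$ is open and $x_p\in U$, then there is $(p,z)\le(p,y)$ with
$z\in U$.
\end{lem}
\begin{proof}
Take a bound $b\in\I$. After removing finitely many points from $b$ we have
$x_p\cup b\in U$. Let $z=x_p\cup(b\cap y)$.
\end{proof}

Say that an open set $U$ \emph{blocks} $D\subseteq\Q$ \emph{at} $p$ if $x_p\in U$
and no $q\le p$ in $D$ has $x_q\in U$. A dense set is never blocked, because it
contains an extension of $(x_p,\U_p\cup\{U\})$.

\begin{lem}\label{block}
Let $(p,y)\in\A(M)$, and let $D\in M$ be a subset of $\Q$ that no open set blocks at
$p$. Then there is $(q,y)\le(p,y)$ with $q\in D$.
\end{lem}
\begin{proof}
Suppose not. The family
\[
W=\{b\in\I:\text{no $q\le p$ in $D$ has }x_q\subseteq b\}
\]
is closed under subsets and belongs to $M$. For $a\in\I\cap M$, the set
$b=x_p\cup(a\cap y)$ is in $M$ and is included in $y$. If $b\notin W$, then a
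witness $q\in M$ would give $(q,y)\le(p,y)$ with $q\in D$. So $b\in W$. As
$a\setminus y$ is finite, this shows that $M\models x_p\in W^\circ$, and therefore
$x_p\in W^\circ$. By lemma~\ref{interior}, $W^\circ$ is open, and it blocks $D$ at
$p$.
\end{proof}

\subsection{Complete properness}

By the last two lemmas, the following subsets of $\A(M)$ are dense:
\begin{align*}
E_U&=\{(p,y):x_p\notin U\text{ or }y\in U\}&&\text{for $U$ open,}\\
E^D&=\{(p,y):p\in D\}&&\text{for $D\in M$ dense in $\Q$.}
\end{align*}

\begin{lem}\label{limit}
Let $(p_n,y_n)$ $(n<\omega)$ be decreasing in $\A(M)$, and let
$x=\bigcup_nx_{p_n}$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $x\subseteq y_n$ for all $n$.
\item If the sequence meets $E_U$ and $x_{p_n}\in U$ for all $n$, then $x\in U$.
\item If the sequence meets $E_U$ for every open $U\in M$, then
$(x,\bigcup_n\U_{p_n})$ is a condition below every $p_n$. We call it the
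\emph{limit} of the sequence.
\end{enumerate}
\end{lem}
\begin{proof}
For (a), $x_{p_m}\subseteq y_m\subseteq y_n$ whenever $m\ge n$. In (b), some $y_n$ is
in $U$, so (a) applies. For (c), each $U\in\bigcup_n\U_{p_n}$ belongs to $M$ and
contains every $x_{p_n}$, so (b) applies.
\end{proof}

A \emph{fusion sequence} is a decreasing $\omega$-sequence in $\A(M)$ that meets
$E_U$ for every open $U\in M$ and $E^D$ for every dense $D\in M$. Its first
coordinates generate an $M$-generic filter, so its limit is completely generic
over $M$. Since $M$ is countable, \emph{every element of $\A(M)$ starts a fusion
sequence, and the sequence can be made to meet countably many further dense sets.}

\begin{cor}\label{proper}
$\Q$ is completely proper, and forces that $\dot X$ is locally in $\I$. If $\theta$
is not a countable union of sets orthogonal to $\I$, then $\Q$ forces that $\dot X$
is uncountable.
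\end{cor}
\begin{proof}
Given $p\in\Q\cap M$, take the limit of a fusion sequence starting with
$(p,\theta)$. This proves complete properness. So every countable subset of
$\theta$ in the extension is in the ground model, and lemma~\ref{object} gives the
rest.
\end{proof}

\subsection{Completeness systems}

We follow the presentation in~\cite[\S5]{Ab}. A \emph{completeness system} is a
function $\DD$ defined on the triples $(N,P,p)$ where $N$ is a countable transitive
model of $\zfc$ without Power Set, $P\in N$ is a poset and $p\in P$. Its value is a
nonempty family of subsets of $\Gen(N,P,p)$. It is \emph{$\sigma$-complete} if any
countably many members of $\DD(N,P,p)$ always have a common element. A poset $P$ is
\emph{$\DD$-complete} if for every model $M\ni P$, with transitive collapse
$\pi\colon M\to N$, and every $p\in P\cap M$, there is $C\in\DD(N,\pi(P),\pi(p))$
such that $\pi^{-1}[G]$ has a lower bound in $P$ for all $G\in C$.

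\begin{thmo}[Shelah {\cite[Ch.~V, 7.1]{Sh}}; see {\cite[\S5]{Ab}}]
Let $\DD$ be a $\sigma$-complete completeness system in the ground model. If each
iterand of a countable support iteration is forced to be $\DD$-complete and
$\alpha$-proper for all $\alpha<\oone$, then the iteration adds no reals.
\end{thmo}

\begin{lem}\label{complete}
There is a $\sigma$-complete completeness system $\DD$ such that, in any forcing
extension with no new reals, every poset of the form $\Q(\I)$ is $\DD$-complete.
\end{lem}
\begin{proof}
Suppose that $N$ satisfies ``$P=\Q(\J)$ for a $P$-ideal $\J$''. A \emph{guess} is a
function $g$ defined on the pairs $(x,U)$ such that $N$ satisfies ``$U$ is open and
$x\in U$'', where $g(x,U)\subseteq\bigcup\J$ includes $x$ and almost includes every
member of $\J$. For $G\in\Gen(N,P,p)$ put $x_G=\bigcup_{r\in G}x_r$ and
$\U_G=\bigcup_{r\in G}\U_r$. Let
\[
C_g=\{G\in\Gen(N,P,p):\forall U\in\U_G\ \exists x\in U\ \ x_G\subseteq g(x,U)\}.
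\]
Let $\DD(N,P,p)$ be the family of all $C_g$, provided any countably many of them
have a common element. In all other cases let $\DD(N,P,p)=\{\Gen(N,P,p)\}$. This
system is $\sigma$-complete. Guesses and filters are hereditarily countable, so the
definition gives the same function in any extension with no new reals.

Work in such an extension, and let $p,\Q\in M$. We suppress the collapsing map, so
that $g(x,U)$ is a bound for $M$ with $x\subseteq g(x,U)\subseteq M$. Given guesses
$g_k$ $(k<\omega)$, the sets
\[
\{(r,y)\in\A(M):x_r\notin U\text{ or }y\subseteq g_k(x_r,U)\}
\qquad(k<\omega,\ U\in M\text{ open})
\]
are dense, since $y$ can be intersected with $g_k(x_r,U)$. Take a fusion sequence
that starts with $(p,\theta)$ and meets them all. By lemma~\ref{limit}(a), the filter
it generates is in every $C_{g_k}$. Thus the first case in the definition of $\DD$
applies. Finally, lemma~\ref{shrink} provides a guess with $g(x,U)\in U$ for all
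$(x,U)$. For this guess, each $G\in C_g$ has the lower bound $(x_G,\U_G)$.
\end{proof}

\subsection{$\alpha$-properness}

\begin{lem}\label{alpha}
$\Q$ is $\alpha$-proper for all $\alpha<\oone$.
\end{lem}
\begin{proof}
We prove the following by induction on $\alpha$. If $(M_\xi:\xi\le\alpha)$ is a
tower, $p,\Q\in M_0$ and $(p,y)\in\A(M_\alpha)$, then some $q\le p$ with
$x_q\subseteq y$ is generic over every $M_\xi$. For $\alpha=0$ take the limit of a
fusion sequence. For $\alpha>0$ the induction hypothesis yields:
\begin{itemize}
\item[$(\dagger)$] If $\gamma\le\beta<\alpha$, $(r,z)\in\A(M_\alpha)$ and
$r\in M_\gamma$, then there is $(r',z)\le(r,z)$ with $r'\in M_{\beta+1}$ generic
over $M_\xi$ for all $\xi\in[\gamma,\beta]$.
\end{itemize}
Indeed, let $b\in\I\cap M_{\beta+1}$ be a bound for $M_\beta$. Then
$x_r\cup(b\cap z)$ is a bound for $M_\beta$ that belongs to $M_{\beta+1}$ and is
included in $z$. Apply the induction hypothesis to $r$, this bound and the tower
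$(M_\xi:\gamma\le\xi\le\beta)$. By elementarity the resulting condition can be found
in $M_{\beta+1}$.

If $\alpha=\beta+1$, apply $(\dagger)$ to $(p,y)$ with $\gamma=0$, and then take the
limit of a fusion sequence in $\A(M_\alpha)$ starting with the result.

If $\alpha$ is a limit, let $(\beta_n:n<\omega)$ be strictly increasing and cofinal
in $\alpha$, and let $(U_n:n<\omega)$ list the open sets in $M_\alpha$. Starting with
$(p_0,y_0)=(p,y)$, alternate $(\dagger)$ and lemma~\ref{shrink} to get a decreasing
sequence in $\A(M_\alpha)$ such that $p_{n+1}\in M_{\beta_n+1}$ is generic over
$M_\xi$ for all $\xi\le\beta_n$, and $(p_{n+1},y_{n+1})\in E_{U_n}$. By
lemma~\ref{limit} it has a limit $q$, with $x_q\subseteq y$. This $q$ is generic over
$M_\xi$ for all $\xi<\alpha$, and hence over their union $M_\alpha$.
\end{proof}

\subsection{Isomorphic models}

Consider this property of a poset $P$:
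\begin{itemize}
\item[(I)] If $h\colon M\to N$ is an isomorphism of models with $P\in M$ and
$h(P)=P$, and $p\in P\cap M$, then $G\cup h[G]$ has a lower bound for some
$G\in\Gen(M,P,p)$.
\end{itemize}
Such a lower bound extends $p$ and $h(p)$, is generic over both models, and forces
that $h$ maps $\dot G\cap M$ onto $\dot G\cap N$. So (I) implies Shelah's
$\aleph_2$-properness isomorphism condition ($\aleph_2$-pic), and the next theorem
applies to posets satisfying (I).

\begin{thmo}[Shelah {\cite[Ch.~VIII, 2.4]{Sh}}]
Under $\ch$, a countable support iteration of length at most $\omega_2$, whose
iterands are forced to have the $\aleph_2$-pic, has the $\aleph_2$-chain condition.
\end{thmo}

\begin{lem}\label{pic}
If $\theta=\oone$, then $\Q$ satisfies \textup{(I)}.
\end{lem}
\begin{proof}
The map $h$ fixes $\I$ and the countable ordinals of $M$, and so it fixes each member
of $\I\cap M$. Thus $h(r)=(x_r,h[\U_r])$ for $r\in\Q\cap M$. Take a fusion sequence
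$(p_n,y_n)$ that starts with $(p,\theta)$ and also meets $E_{h(U)}$ for every open
$U\in M$. Let $q$ be its limit. If $U\in\U_q$, then every $x_{p_n}$ is in $h(U)$, so
$x_q\in h(U)$ by lemma~\ref{limit}(b). Hence $(x_q,\U_q\cup h[\U_q])$ is a condition,
and it is below every $p_n$ and every $h(p_n)$.
\end{proof}

\subsection{Preservation of nonspecialness}

Fix an $\oone$-tree $T$.

\begin{defn}
Let $T,P\in M$, and let $t$ be generic over $M$. A condition of $P$ is
\emph{$(M,t)$-generic} if it is $(M,P)$-generic and forces $t\notin\dot A$ for every
$P$-name $\dot A\in M$ for an antichain of $T$. The latter means that it forces $t$
to be generic over $M[\dot G]$. We call $P$ \emph{$T$-preserving} if for all such $M$
and $t$, each $p\in P\cap M$ has an $(M,t)$-generic extension.
\end{defn}

\begin{lem}\label{step}
$\Q$ is $T$-preserving.
\end{lem}
\begin{proof}
Fix $M$, $t$ and $p$. Given a name $\dot A\in M$ for an antichain, put
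$D_s=\{q:q\Vdash s\in\dot A\}$ for $s\in T$. We claim that
\[
F_{\dot A}=\{(r,y)\in\A(M):\text{$y$ belongs to an open set that blocks $D_t$ at
$r$}\}
\]
is dense. Let $(r,y)\in\A(M)$. The set
\[
B=\{s\in T:\text{no open set blocks $D_s$ at $r$}\}
\]
is in $M$. If $t\notin B$, then lemma~\ref{shrink} extends $(r,y)$ into $F_{\dot A}$.
If $t\in B$, then by~\eqref{reflect} some $s<_Tt$ is in $B$. As $D_s\in M$,
lemma~\ref{block} gives $(r',y)\le(r,y)$ with $r'\Vdash s\in\dot A$. Then
$r'\Vdash t\notin\dot A$, so $\I$ blocks $D_t$ at $r'$, and lemma~\ref{shrink} again
applies.

Take a fusion sequence $(p_n,y_n)$ that starts with $(p,\theta)$ and meets every
$F_{\dot A}$. Let $q$ be its limit. For each $\dot A$ there are $n$ and an open set
$U_{\dot A}\ni y_n$ that blocks the corresponding $D_t$ at $p_n$. Since
$x_q\subseteq y_n$, we have $x_q\in U_{\dot A}$. So we may add all the sets
$U_{\dot A}$ to $\U_q$. No extension of the resulting condition forces $t\in\dot A$
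for any of these names, and so that condition is $(M,t)$-generic.
\end{proof}

\begin{lem}\label{iteration}
Let $(P_\xi,\dot Q_\xi:\xi<\mu)$ be a countable support iteration of proper
$T$-preserving posets. Suppose that $M$ contains $T$ and the iteration, and that $t$
is generic over $M$. Then each $p\in P_\mu\cap M$ has an $(M,t)$-generic extension.
\end{lem}
\begin{proof}
We add one step to the usual proof that properness is preserved. By induction on
$\beta\in M\cap(\mu+1)$ we show the following; the case $\alpha=0$, $\beta=\mu$ gives
the lemma.
\begin{quote}
Let $\alpha\in M$, $\alpha\le\beta$, let $q\in P_\alpha$ be $(M,t)$-generic, and let
$\dot p$ be a $P_\alpha$-name such that $q$ forces $\dot p\in P_\beta\cap M$ and
$\dot p\rest\alpha\in\dot G_\alpha$. Then there is an $(M,t)$-generic $r\in P_\beta$
with $r\rest\alpha=q$ and $r\Vdash\dot p\in\dot G_\beta$.
\end{quote}
We may assume that $\alpha<\beta$. If $\beta=\gamma+1$, the induction hypothesis
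provides $r\rest\gamma$. This condition forces that $t$ is generic over
$M[\dot G_\gamma]$, so we can let $r(\gamma)$ name an $(M[\dot G_\gamma],t)$-generic
extension of $\dot p(\gamma)$.

Let $\beta$ be a limit, and let $\alpha=\alpha_0<\alpha_1<\cdots$ be cofinal in
$M\cap\beta$, with each $\alpha_n\in M$. List the dense open subsets of $P_\beta$ in
$M$ as $D_n$, and the $P_\beta$-names in $M$ for antichains of $T$ as $\dot A_n$.
Starting with $q_0=q$ and $\dot p_0=\dot p$, we construct $(M,t)$-generic conditions
$q_n\in P_{\alpha_n}$ and $P_{\alpha_n}$-names $\dot p_n$ such that $q_n$ forces
$\dot p_n\in P_\beta\cap M$ and $\dot p_n\rest\alpha_n\in\dot G_{\alpha_n}$.

Given $q_n$ and $\dot p_n$, work in $V[G_{\alpha_n}]$ with $q_n\in G_{\alpha_n}$. The
sets
\begin{align*}
R_n&=\{u\in P_\beta:u\le p_n\text{ and }u\rest\alpha_n\in G_{\alpha_n}\},\\
B_n&=\{s\in T:\text{some $u\in R_n$ forces }s\in\dot A_n\}
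\end{align*}
belong to $M[G_{\alpha_n}]$, and $M[G_{\alpha_n}]\cap P_\beta=M\cap P_\beta$. If
$t\in B_n$, then by~\eqref{reflect} and elementarity there are $s<_Tt$ and
$u\in R_n\cap M$ with $u\Vdash s\in\dot A_n$. Otherwise let $u=p_n$. The restrictions
to $\alpha_n$ of the extensions of $u$ in $D_n$ are dense below $u\rest\alpha_n$, so
we can choose $p_{n+1}\le u$ in $R_n\cap D_n\cap M$. Back in $V$, let $\dot p_{n+1}$
name this condition. The induction hypothesis, applied to $q_n$ and
$\dot p_{n+1}\rest\alpha_{n+1}$, gives $q_{n+1}$ with $q_{n+1}\rest\alpha_n=q_n$.

Let $r=\bigcup_nq_n$, with trivial coordinates from $\sup_n\alpha_n$ on, and let
$G_\beta\ni r$ be generic. For each $n$ we have $p_n\rest\alpha_m\in G_{\alpha_m}$ for
all $m$, and the support of $p_n$ is included in $M\cap\beta$. As usual it follows
that $p_n\in G_\beta$. Thus $r$ forces $\dot p\in\dot G_\beta$ and is
$(M,P_\beta)$-generic. Suppose that $t\in\dot A_n[G_\beta]$. Some $u\le p_n$ in
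$G_\beta$ forces this, so $t\in B_n$. But then $p_{n+1}$ forces a predecessor of $t$
into the antichain $\dot A_n$, which is absurd.
\end{proof}

\section{The dichotomy with a nonspecial tree}

Assume $\diamondsuit$, and let $T$ be the tree from lemma~\ref{tree}.

\begin{thm}\label{all}
Let $(P_\xi,\dot Q_\xi:\xi<\mu)$ be a countable support iteration in which each
$\dot Q_\xi$ names a poset of the form $\Q(\I)$. Then $P_\mu$ is proper, adds no
countable sets of ordinals, and forces that $\ch$ holds and $T$ is a nonspecial
Aronszajn tree.
\end{thm}
\begin{proof}
The iteration is proper by corollary~\ref{proper}. If no $P_\xi$ with $\xi<\eta$ adds
reals, then by lemmas~\ref{complete} and~\ref{alpha} Shelah's theorem applies to
$P_\eta$. By induction, $P_\mu$ adds no reals. So it adds no countable sets of
ordinals and preserves $\ch$. An uncountable branch of $T$ would give an injection of
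$\oone$ into $\omega$, so $T$ is Aronszajn in the extension.

Let $p\in P_\mu$, and let $\dot A_n$ $(n<\omega)$ be names for antichains of $T$. By
lemma~\ref{tree}, there are a model $M$, containing $T$, the iteration, $p$ and these
names, and a node $t$ generic over $M$. By lemmas~\ref{step} and~\ref{iteration}, some
extension of $p$ forces $t\notin\bigcup_n\dot A_n$. Hence $T$ remains nonspecial.
\end{proof}

It remains to choose the ideals, and this is done in the standard way. Call a
$P$-ideal on $\theta$ \emph{nontrivial} if $\theta$ is not a countable union of sets
orthogonal to it. Suppose that $\I$ is a nontrivial $P$-ideal in the final extension
and belongs to an intermediate one. The two universes have the same countable sets of
ordinals, so $\I$ is a nontrivial $P$-ideal in the intermediate one too. If $\Q(\I)$
is the next iterand, then by corollary~\ref{proper} it adds an uncountable set locally
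in $\I$. This set keeps both properties to the end of the iteration.

\begin{thm}\label{small}
If $2^{\aleph_1}=\aleph_2$, then some iteration as in theorem~\ref{all} forces
$(*)_\oone$.
\end{thm}
\begin{proof}
We iterate for $\omega_2$ steps, using $P$-ideals on $\oone$ only. By lemma~\ref{pic},
each $P_\xi$ with $\xi\le\omega_2$ has the $\aleph_2$-chain condition. In every
extension concerned, a $P$-ideal $\I$ on $\oone$ is a subset of the ground model set
$K=[\oone]^{\le\aleph_0}$, which has size $\aleph_1$, and
$|\Q(\I)|\le2^{\aleph_1}$. By induction on $\xi<\omega_2$, it follows that $P_\xi$ has
a dense subset of size at most $\aleph_2$, has at most
$\aleph_2^{\aleph_1}=\aleph_2$ names for subsets of $K$ up to equivalence, and forces
$|\dot Q_\xi|\le\aleph_2$.

By bookkeeping, we can therefore consider each such name at some stage $\eta\ge\xi$.
At that stage we force with $\Q(\I)$, where $\I$ is the value of the name if this is a
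$P$-ideal on $\oone$, and is the ideal of finite sets otherwise. By the chain
condition, every $P$-ideal on $\oone$ in the final extension appears at an
intermediate stage, and so it is used at some stage. The remark above and
lemma~\ref{reduce} now give $(*)_\oone$.
\end{proof}

\begin{thm}\label{large}
If $\kappa$ is supercompact, then some iteration as in theorem~\ref{all} forces $(*)$.
\end{thm}
\begin{proof}
By Laver's theorem~\cite{La} there is $f\colon\kappa\to V_\kappa$ such that, for every
set $z$ and every cardinal $\lambda$, some elementary $j\colon V\to N$ with critical
point $\kappa$ has $j(\kappa)>\lambda$, ${}^\lambda N\subseteq N$ and
$j(f)(\kappa)=z$. We iterate for $\kappa$ steps. At stage $\xi$ we force with
$\Q(\I)$, where $\I$ is the value of $f(\xi)$ if $f(\xi)$ is a $P_\xi$-name and its
value is a $P$-ideal on an ordinal. Otherwise $\I$ is the ideal of finite subsets of
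$\omega$.

Let $G\subseteq P_\kappa$ be generic, and let $\I=\dot\I[G]$ be a nontrivial $P$-ideal
on $\theta$. Take $j$ as above, with $\lambda\ge\kappa,\theta$ and
$j(f)(\kappa)=\dot\I$. The iteration $j(P_\kappa)$ begins with $P_\kappa$. Let
$G^*\subseteq j(P_\kappa)$ be generic and extend $G$. Conditions of $P_\kappa$ lie in
$V_\kappa$ apart from their trivial tails, so $j[G]\subseteq G^*$ and $j$ lifts to an
elementary map $j\colon V[G]\to N[G^*]$.

Theorem~\ref{all} applies to $j(P_\kappa)$ in $N$, so $V$, $V[G]$, $N[G]$ and $N[G^*]$
have the same countable subsets of $\theta$. Thus $\I$ is a nontrivial $P$-ideal in
$N[G]\subseteq V[G]$, and the iterand at stage $\kappa$ is $\Q(\I)$. Hence $N[G^*]$
has an uncountable $X\subseteq\theta$ locally in $\I$. Since $j\rest\theta\in N$, the
set $j[X]$ is in $N[G^*]$ and is uncountable there. Each of its countable subsets in
$N[G^*]$ has the form $j[a]=j(a)$ with $a\in\I$, and so belongs to $j(\I)$. Therefore
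$N[G^*]$ has an uncountable set locally in $j(\I)$. By elementarity, $V[G]$ has one
locally in $\I$. Now apply lemma~\ref{reduce}.
\end{proof}

\begin{proof}[Proof of theorem~\ref{main}]
For $(*)_\oone$, start from $L$, where $\diamondsuit$ and $2^{\aleph_1}=\aleph_2$
hold, and apply theorems~\ref{all} and~\ref{small}. For $(*)$, first add a Cohen
subset of $\oone$ with countable conditions. This forces $\diamondsuit$, and $\kappa$
stays supercompact because the forcing has size less than $\kappa$~\cite{LS}. Then
apply theorems~\ref{all} and~\ref{large}.
\end{proof}

\begin{thebibliography}{BJP05}

\bibitem[Abr10]{Ab} U.~Abraham, \emph{Proper forcing}, Handbook of Set Theory,
Springer, 2010, 333--394.

\bibitem[AT97]{AT} U.~Abraham and S.~Todor\v cevi\'c, \emph{Partition properties of
$\omega_1$ compatible with CH}, Fund. Math. \textbf{152} (1997), 165--181.

\bibitem[BJP05]{BJP} B.~Balcar, T.~Jech and T.~Paz\'ak, \emph{Complete ccc Boolean
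algebras, the order sequential topology, and a problem of von Neumann}, Bull. London
Math. Soc. \textbf{37} (2005), 885--898.

\bibitem[Dev72]{De} K.~J.~Devlin, \emph{Note on a theorem of J.~Baumgartner}, Fund.
Math. \textbf{76} (1972), 255--260.

\bibitem[Hir07]{Hi} J.~Hirschorn, \emph{Combinatorial and hybrid principles for
$\sigma$-directed families of countable sets modulo finite}, arXiv:0706.3729.

\bibitem[Kru20]{Kr} J.~Krueger, \emph{A forcing axiom for a non-special Aronszajn
tree}, Ann. Pure Appl. Logic \textbf{171} (2020); arXiv:1805.08164.

\bibitem[KT20]{KT} B.~Kuzeljevi\'c and S.~Todor\v cevi\'c, \emph{P-ideal dichotomy and
a strong form of the Suslin Hypothesis}, Fund. Math. \textbf{251} (2020), 17--33.

\bibitem[Lav78]{La} R.~Laver, \emph{Making the supercompactness of $\kappa$
indestructible under $\kappa$-directed closed forcing}, Israel J. Math. \textbf{29}
(1978), 385--388.

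\bibitem[LS67]{LS} A.~L\'evy and R.~M.~Solovay, \emph{Measurable cardinals and the
continuum hypothesis}, Israel J. Math. \textbf{5} (1967), 234--248.

\bibitem[Sch94]{Sc} C.~Schlindwein, \emph{Consistency of Suslin's hypothesis, a
nonspecial Aronszajn tree, and GCH}, J. Symbolic Logic \textbf{59} (1994), 1--29.

\bibitem[She98]{Sh} S.~Shelah, \emph{Proper and Improper Forcing}, second edition,
Springer, 1998.

\bibitem[Tod00]{To} S.~Todor\v cevi\'c, \emph{A dichotomy for P-ideals of countable
sets}, Fund. Math. \textbf{166} (2000), 251--267.

\end{thebibliography}

\end{document}
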